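# A short direct proof of the principle of linearised stability for size-structured consumer–resource models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barril, Calsina, Diekmann and Farkas proved the principle of linearised stability for a size-structured consumer feeding on an unstructured resource. Because the solution operators of the PDE are not differentiable, they passed through a system with infinite delay, and they asked for a direct proof. We give one. It uses the weak form of the PDE with two choices of test function, followed by one weighted $L^2$ estimate that yields both stability and instability. It also needs weaker hypotheses, and covers unweighted $L^1$.

## 1. Introduction

We consider the model

$$
\begin{aligned}
&\partial_t n+\partial_x\big(g(x,S)n\big)=-\mu(x,S)n,\qquad x\in I=[x_b,\infty),\\
&g(x_b,S)\,n(t,x_b)=b(t):=\int_I\beta(x,S)\,n\,dx,\\
&S'=f(S)-\int_I\gamma(x,S)\,n\,dx .
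\end{aligned}\tag{1}
$$

Here $n(t,\cdot)$ is the size density of the consumers, $x_b\ge0$ is their size at birth, and $S(t)$ is the resource concentration.

**Known results.** The characteristic equation of a steady state of (1) was studied in [4]. Barril, Calsina, Diekmann and Farkas [1, Theorem 5.5] proved that its roots decide nonlinear stability and instability. Their proof has four parts:

1. Reformulate (1) as a delay system on a space of histories.
2. Prove that this system is continuously Fréchet differentiable ([1, Appendix C]).
3. Apply the linearised stability theorem for infinite delay of Diekmann and Gyllenberg [3].
4. Transfer the conclusion to (1), using an intertwining map and a pseudo-inverse that must both be shown to be continuous ([1, Sections 4–5, Appendix B]).

They call the problem of a direct proof "widely open". The survey [5] presents the same route, and suggests exploiting the exponential decay of the non-differentiable part of the solution instead. I know of no other proof. For a different model, with a bounded size interval and prescribed inflow, Yu and Wang [9] use a scalar renewal equation to obtain linear instability, and nonlinear stability under perturbations that are small in $BV$.

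**What is new.** We prove both halves of [1, Theorem 5.5] without any of the four steps above, under weaker hypotheses and with an exponential estimate in the norm of the PDE. Beyond elementary analysis, we use only the theorems of Plancherel and Paley–Wiener.

The idea is that the density never has to be linearised. It only has to be *bounded* in terms of the two scalars $b$ and $S$, and only the equations for these scalars are linearised. One identity does both jobs. In the first job the troublesome $x$-derivative falls on the steady state, and in the second it falls on the model ingredients. Both are smooth.

The tools are classical. Testing against solutions of the backward equation is standard for structured populations; see, for example, [6]. The $L^2$ argument follows the small-gain method of control theory [2] and its counterpart for instability [8].

## 2. Setting and statement

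Fix $\kappa\ge0$ and put

$$w(x)=e^{\kappa x},\qquad \langle u,\phi\rangle=\int_I u\phi\,dx,\qquad \|u\|=\langle |u|,w\rangle .$$

Let $L^1_\kappa$ be the space with this norm. We make two assumptions.

- **(H)** $f$ is $C^1$. The functions $g,\mu,\beta,\gamma$ on $I\times\mathbb R_+$ are bounded and have bounded, Lipschitz first derivatives. Moreover $\inf g>0$.
- **(D)** There are $\mu_0>0$ and an integrable $\sigma\ge0$ on $I$ such that $\mu(x,S)-\kappa g(x,S)\ge\mu_0-\sigma(x)g(x,S)$.

Section 6 checks that the hypotheses of [1] imply these.

Write $h=(\beta,-\gamma)^\top$ and $e_2=(0,1)^\top$. For $q\in\{g,\mu,h\}$ write $q_*=q(\cdot,S_*)$ and $\dot q=\partial_Sq(\cdot,S_*)$, where $S_*$ is the steady resource level.

### Solutions

Given a continuous function $S$, let $X$ solve $X'(\tau)=g(X(\tau),S(\tau))$ with $X(s)=x$. For $t\ge s$ define

$$(P^S_{s,t}\phi)(x)=\phi(X(t))\exp\Big(-\int_s^t\mu(X(\tau),S(\tau))\,d\tau\Big).$$

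As in [1], the PDE is understood by integration along characteristics. Thus a *solution* is a continuous map $t\mapsto(n(t),S(t))\in L^1_\kappa\times\mathbb R_+$ such that, for all bounded measurable $\phi$,

$$\langle n(t),\phi\rangle=\langle n(0),P^S_{0,t}\phi\rangle+\int_0^t b(s)\,(P^S_{s,t}\phi)(x_b)\,ds,\tag{2}$$

$$(b,S')^\top=\langle n,h(\cdot,S)\rangle+f(S)e_2.\tag{3}$$

The orbits of the semigroup in [1, Theorem 5.5] are solutions in this sense. We prove a priori statements about all solutions, so no existence or uniqueness theorem enters the proof.

Since $\int\sigma(X)g\,d\tau=\int\sigma(X)X'\,d\tau\le\int_I\sigma$, assumption (D) gives

$$P^S_{s,t}w=w\exp\Big(-\int_s^t(\mu-\kappa g)\,d\tau\Big)\le Ce^{-\mu_0(t-s)}w,\tag{4}$$

with $C$ independent of $S$.

Fix a steady state $(n_*,S_*)$, that is, a constant solution, with $S_*>0$ and birth rate $b_*\ge0$. Then

$$n_*(x)=\frac{b_*}{g_*(x)}\exp\Big(-\int_{x_b}^x\frac{\mu_*}{g_*}\Big),\qquad \|n_*\|<\infty,\qquad |n_*'|\le Cn_* .$$

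### The characteristic matrix

Let $X_t(x)$ be the flow of $g_*$, and put

$$\varphi_t(x)=(P^{S_*}_{0,t}h_*)(x)=e^{-\int_0^t\mu_*(X_\tau)d\tau}\,h_*(X_t).$$

Differentiation gives

$$\partial_x\varphi_t=e^{-\int_0^t\mu_*(X_\tau)d\tau}\Big(h_*'(X_t)\,\partial_xX_t-h_*(X_t)\int_0^t\mu_*'(X_\tau)\,\partial_xX_\tau\,d\tau\Big).\tag{5}$$

Here $\partial_xX_t=\exp\int_0^tg_*'(X_\tau)d\tau=g_*(X_t)/g_*(x)$ is bounded. The exponential factor in (5) is at most $Ce^{-\mu_0t}$, by (4) and because $w$ is nondecreasing. Hence

$$|\varphi_t|+|\partial_x\varphi_t|\le C(1+t)e^{-\mu_0t}.\tag{6}$$

Define the column vectors

$$c=\langle n_*,\dot h\rangle+f'(S_*)e_2,\qquad k_1(t)=\varphi_t(x_b),\qquad k_2(t)=\langle n_*,\dot g\,\partial_x\varphi_t-\dot\mu\,\varphi_t\rangle,$$

and the $2\times2$ matrix $k=(k_1\,|\,k_2)$. With a hat denoting the Laplace transform, set

$$M(\lambda)=\operatorname{diag}(1,\lambda)-\big(\hat k_1(\lambda)\,\big|\,c+\hat k_2(\lambda)\big).$$

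By (6), $M$ is analytic for $\operatorname{Re}\lambda>-\mu_0$. A *root* is a zero of $\det M$. Section 6 checks that $M$ is the characteristic matrix of [1].

For a solution, put

$$u=n-n_*,\quad y=b-b_*,\quad z=S-S_*,\quad v=(y,z)^\top,\quad E=\|u\|+|z|.$$

> **Theorem.** Assume (H) and (D).
>
> **(AS)** If there is no root with $\operatorname{Re}\lambda\ge0$, then there are $\omega<0$ and $C,\varepsilon>0$ such that every solution with $E(0)<\varepsilon$ satisfies $E(t)\le Ce^{\omega t}E(0)$ for $t\ge0$.
>
> **(U)** If there is a root with $\operatorname{Re}\lambda>0$, then there are $\delta>0$ and nonnegative initial data arbitrarily close to $(n_*,S_*)$ from which no solution satisfies $E(t)\le\delta$ for all $t\ge0$.

**Conventions.** Fix $\nu\in(0,\mu_0)$ and put $\rho(t)=e^{-\nu t}$. By (6), the functions $\varphi_t$, $\partial_x\varphi_t$ and $k(t)$ are bounded by $C\rho(t)$. The symbol $*$ between functions denotes convolution over $[0,t]$. Constants $C$ never depend on the solution or on $t,T,\delta$. For $T=\infty$, read $[0,T]$ as $[0,\infty)$.

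## 3. One identity, used twice

Write $A_S\psi=g(\cdot,S)\partial_x\psi-\mu(\cdot,S)\psi$ and $\Delta q=q(\cdot,S)-q_*$. Let $\psi_s(x)$ be $C^1$ on $[0,t]\times I$, and bounded together with its first derivatives. The chain rule gives

$$\frac{d}{ds}P^S_{\tau,s}\psi_s=P^S_{\tau,s}(\partial_s+A_{S(s)})\psi_s.\tag{7}$$

Integrate over $s\in[\tau,t]$ and insert the result into (2) with $\phi=\psi_t$. Fubini's theorem and (2) then give the weak form of the PDE:

$$\langle n(t),\psi_t\rangle=\langle n(0),\psi_0\rangle+\int_0^t\Big(b(s)\psi_s(x_b)+\langle n(s),(\partial_s+A_{S(s)})\psi_s\rangle\Big)ds.$$

Subtracting the same formula for the steady state, we obtain

$$\langle u(t),\psi_t\rangle=\langle u(0),\psi_0\rangle+\int_0^t\big(y(s)\psi_s(x_b)+J(s)\big)\,ds,\tag{8}$$

where

$$J=\langle n,(\partial_s+A_S)\psi_s\rangle-\langle n_*,(\partial_s+A_{S_*})\psi_s\rangle.$$

If $\phi$ is $C^1$ and $\phi,\phi'$ are bounded, then $\psi_s=P^S_{s,t}\phi$ is an admissible test function, by differentiable dependence of ODE solutions on initial data. It satisfies $(\partial_s+A_S)\psi_s=0$ by (7), because $P^S_{\tau,s}\psi_s$ does not depend on $s$. The same holds with $S_*$ in place of $S$. These two choices give the next two lemmas.

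**Lemma 1.** *Every solution satisfies $\|u(t)\|\le C\rho(t)\|u(0)\|+C(\rho*|v|)(t)$.*

*Proof.* Take a compactly supported $C^1$ function $\phi$ with $|\phi|\le w$, and use the *actual* characteristics: $\psi_s=P^S_{s,t}\phi$. Then $\psi_s$ vanishes for large $x$, and $|\psi_s|\le C\rho(t-s)w$ by (4). Since $(\partial_s+A_S)\psi_s=0$, integration by parts gives

$$
\begin{aligned}
J&=\langle n_*,\Delta g\,\partial_x\psi_s-\Delta\mu\,\psi_s\rangle\\
&=-(n_*\,\Delta g\,\psi_s)(x_b)-\langle\partial_x(n_*\Delta g)+n_*\Delta\mu,\ \psi_s\rangle .
\end{aligned}
$$

By (H), $|\Delta g|+|\partial_x\Delta g|+|\Delta\mu|\le C|z|$. Since $|n_*'|\le Cn_*$ and $\|n_*\|<\infty$, it follows that $|J(s)|\le C\rho(t-s)|z(s)|$. So (8) bounds $\langle u(t),\phi\rangle$ by the right-hand side of the lemma. The supremum of $\langle u(t),\phi\rangle$ over all such $\phi$ is $\|u(t)\|$. ∎

Define the linear operator

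$$Lv=(y,z')^\top-cz-k*v .$$

**Lemma 2.** *There is a function $\eta$, with $\eta(\delta)\to0$ as $\delta\to0$, such that every solution with $E\le\delta\le1$ on $[0,T]$ satisfies, on that interval, $|y|+|z'|\le CE$ and*

$$(Lv)(t)=\langle u(0),\varphi_t\rangle+r(t),\qquad |r|\le\eta(\delta)\big(|z|+\rho*|z|\big).\tag{9}$$

*Proof.* For $q\in\{g,\mu,h\}$, (H) gives $|\Delta q|\le C|z|$ and $|\Delta q-z\dot q|\le Cz^2$. Hence, for bounded $\chi$,

$$\big|\langle n,\chi\Delta q\rangle-z\langle n_*,\chi\dot q\rangle\big|
=\big|\langle u,\chi\Delta q\rangle+\langle n_*,\chi(\Delta q-z\dot q)\rangle\big|
\le C\delta|z|\sup|\chi|.\tag{10}$$

Subtract from (3) its steady version. Using (10) with $\chi=1$, and the differentiability of $f$, we get

$$(y,z')^\top=\langle u,h_*\rangle+\langle n,\Delta h\rangle+(f(S)-f(S_*))e_2=\langle u,h_*\rangle+cz+r_1.$$

Here $|r_1|\le\eta_1(\delta)|z|$, where $\eta_1$ is bounded and tends to $0$ with $\delta$. In particular $|y|+|z'|\le CE$.

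To compute $\langle u(t),h_*\rangle$, apply (8) componentwise with the *steady* characteristics: $\psi_s=P^{S_*}_{s,t}h_*=\varphi_{t-s}$. Now $(\partial_s+A_{S_*})\psi_s=0$, so

$$J(s)=\langle n(s),\Delta g\,\partial_x\varphi_{t-s}-\Delta\mu\,\varphi_{t-s}\rangle .$$

By (10) and (6), $|J(s)-k_2(t-s)z(s)|\le C\delta\rho(t-s)|z(s)|$. Also $\psi_s(x_b)=k_1(t-s)$. Therefore

$$\langle u(t),h_*\rangle=\langle u(0),\varphi_t\rangle+(k*v)(t)+r_2(t),\qquad|r_2|\le C\delta\,\rho*|z|.$$

Take $r=r_1+r_2$. ∎

## 4. A linear estimate

For $\omega>-\nu$ and $0<T\le\infty$ put

$$\|F\|_{\omega,T}^2=\int_0^Te^{-2\omega t}|F(t)|^2dt,\qquad L^2_\omega=\{F:\|F\|_{\omega,\infty}<\infty\}.$$

Then $\rho\in L^2_\omega$. The inequalities of Young and Cauchy–Schwarz give

$$\|\rho*F\|_{\omega,T}\le C\|F\|_{\omega,T},\qquad|(\rho*F)(t)|\le Ce^{\omega t}\|F\|_{\omega,t}.\tag{11}$$

We use the Paley–Wiener theorem [7, Theorem 19.2] in the following form. The Laplace transform maps $L^2_\omega$ bijectively onto the analytic functions $H$ on $\operatorname{Re}\lambda>\omega$ for which $\sup_{\alpha>\omega}\int_{\mathbb R}|H(\alpha+i\tau)|^2d\tau$ is finite. For $H=\hat F$, this supremum equals $2\pi\|F\|^2_{\omega,\infty}$.

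Wherever the transforms of $k,y,z,z'$ converge absolutely,

$$\widehat{Lv}(\lambda)=M(\lambda)\hat v(\lambda)-z(0)e_2.\tag{12}$$

By the Riemann–Lebesgue lemma, $\hat k(\lambda)\to0$ as $|\lambda|\to\infty$ in $\operatorname{Re}\lambda\ge-\nu$. Thus $\det M(\lambda)=\lambda(1+o(1))$ there, while the entries of $M$ are $O(|\lambda|)$. So this half-plane contains only finitely many roots, and $M^{-1}$ is bounded on each closed subset of it that contains none.

**Lemma 3.** *Let $\omega>-\nu$, and let $v=(y,z)^\top$ be any pair with $y$ continuous and $z$ of class $C^1$ on $[0,T]$. Suppose that one of the following holds.*

*(a) $T<\infty$, and there is no root with $\operatorname{Re}\lambda\ge\omega$.*

*(b) $T=\infty$, $\omega>0$, the functions $y,z,z'$ are bounded, and there is no root with $\operatorname{Re}\lambda=\omega$.*

*Then $\|v\|_{\omega,T}\le C\big(|z(0)|+\|Lv\|_{\omega,T}\big)$, with $C$ independent of $v$ and $T$.*

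*Proof.* Both $\rho e_2$ and $L(\rho e_2)$ lie in $L^2_\omega$, by (11). Subtracting $z(0)\rho e_2$ from $v$, we may therefore assume $z(0)=0$.

In case (b), (12) gives $\hat v=M^{-1}\widehat{Lv}$ on the line $\operatorname{Re}\lambda=\omega$, where $M^{-1}$ is bounded. Plancherel's theorem gives the claim.

In case (a), $M^{-1}$ is bounded and analytic on $\operatorname{Re}\lambda>\omega$. By the Paley–Wiener theorem, $\widehat{GF}=M^{-1}\hat F$ defines a bounded operator $G$ on $L^2_\omega$. It commutes with delay by $T$, since that delay multiplies transforms by $e^{-\lambda T}$. So if $F$ vanishes on $[0,T]$, then $GF$ does too.

Extend $v$ to $[0,\infty)$ with the same regularity and compact support. Then $Lv\in L^2_\omega$, and $v=GLv$ by (12). On $[0,T]$ we therefore have $v=G(\mathbf 1_{[0,T]}Lv)$, which gives the claim. ∎

## 5. Proof of the theorem

Suppose that a solution satisfies $E\le\delta\le1$ on $[0,T]$, and that (a) or (b) of Lemma 3 holds. By (9) and (11), $\|r\|_{\omega,T}\le C\eta(\delta)\|v\|_{\omega,T}$. So Lemma 3 gives

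$$\|v\|_{\omega,T}\le CE(0)+C\eta(\delta)\|v\|_{\omega,T}.$$

In both cases $\|v\|_{\omega,T}$ is finite. Hence there is $\delta_0>0$, independent of the solution and of $T$, such that for $\delta\le\delta_0$,

$$\|v\|_{\omega,T}\le CE(0),\qquad\|r\|_{\omega,T}\le C\eta(\delta)E(0).\tag{13}$$

### Stability

Only finitely many roots have $\operatorname{Re}\lambda\ge-\nu$, so we can choose $\omega\in(-\nu,0)$ with no root in $\operatorname{Re}\lambda\ge\omega$. Suppose $E\le\delta_0$ on $[0,T]$, where $T<\infty$. Lemma 1, (11) and (13) give

$$\|u(t)\|\le Ce^{\omega t}E(0)\qquad(0\le t\le T).$$

Next, $z=z(0)\rho+\rho*(z'+\nu z)$, and $|z'+\nu z|\le C(\|u\|+|z|)$ by Lemma 2. We bound $\rho*\|u\|$ by the last display, and $\rho*|z|$ by (11) and (13). This gives $|z(t)|\le Ce^{\omega t}E(0)$. Thus

$$E(t)\le C_1e^{\omega t}E(0)\qquad(0\le t\le T),$$

with $C_1\ge1$ independent of $T$.

If $E(0)<\delta_0/C_1$, there can therefore be no first time at which the continuous function $E$ equals $\delta_0$. So the estimate holds for all $t$. This proves (AS).

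### Instability

Let $\lambda_0$ be a root with $\operatorname{Re}\lambda_0>0$. Choose $\omega\in(0,\operatorname{Re}\lambda_0)$ with no root on $\operatorname{Re}\lambda=\omega$, and a row vector $p=(p_1,p_2)\ne0$ with $pM(\lambda_0)=0$. Put

$$\Phi(x)=\int_0^\infty e^{-\lambda_0t}\,p\,\varphi_t(x)\,dt,\qquad\ell(u,z)=\langle u,\Phi\rangle+p_2z .$$

The function $\Phi$ is bounded and continuous. The first component of $pM(\lambda_0)=0$ says that $\Phi(x_b)=p_1$. Since $p\ne0$, the functional $\ell$ is not zero. Every real pair is a difference of nonnegative pairs, so there are $\bar u\ge0$ and $\bar z\ge0$ with $\|\bar u\|+\bar z=1$ and $\ell(\bar u,\bar z)\ne0$.

Let $\varepsilon>0$, and suppose that a solution starting at $(n_*+\varepsilon\bar u,\,S_*+\varepsilon\bar z)$ satisfies $E\le\delta\le\delta_0$ for all time. By Lemma 2, the functions $y,z,z'$ are bounded. So (13) holds with $T=\infty$ and $E(0)=\varepsilon$.

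Take the Laplace transform of (9) at $\lambda_0$ and multiply by $p$. By (12), the term containing $\hat v$ disappears, leaving

$$\varepsilon\,\ell(\bar u,\bar z)=-p\,\hat r(\lambda_0).$$

Since $\operatorname{Re}\lambda_0>\omega$, Cauchy–Schwarz and (13) give

$$|\hat r(\lambda_0)|\le C\|r\|_{\omega,\infty}\le C\eta(\delta)\,\varepsilon.$$

Hence $|\ell(\bar u,\bar z)|\le C\eta(\delta)$, with $C$ independent of $\varepsilon$ and $\delta$. Fix $\delta$ so small that this inequality fails. Then for every $\varepsilon>0$, no solution from these initial data stays within distance $\delta$ of the steady state. This proves (U). ∎

## 6. Theorem 5.5 of [1] is a special case

It remains only to compare notation.

**Hypotheses.** Conditions (ii)–(iv) of [1, Theorem 5.5], imposed there on nonnegative rates, are (H). Condition (i) requires that

- $g=g_\infty>0$ is constant for $x\ge\bar x$;
- $|\mu-\hat\mu|\le\sigma_0(x)g$ for a constant $\hat\mu>0$ and an integrable $\sigma_0$;
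- $0<\mu_0<\hat\mu/3$, the weight being $\kappa=(\hat\mu-\mu_0)/g_\infty$.

Then

$$\mu-\kappa g\ge\hat\mu-\kappa g_\infty-(\sigma_0+\kappa\mathbf 1_{[x_b,\bar x]})g,$$

which is (D), because $\hat\mu-\kappa g_\infty=\mu_0$.

**Characteristic equation.** Let $\xi(a)=X_a(x_b)$, and write $q[a]=q(\xi(a))$ for a function $q$ of size. Put

$$\mathcal F(a)=e^{-\int_0^a\mu_*[\tau]d\tau},\qquad K(a,s)=\dot g[s]\,e^{\int_s^ag_*'[\tau]d\tau},$$

$$Q(a,s)=h_*'[a]K(a,s)-h_*[a]\Big(\dot\mu[s]+\int_s^a\mu_*'[\tau]K(\tau,s)\,d\tau\Big).$$

After one exchange of the order of integration, the characteristic matrix in [1, Section 5] reads $\operatorname{diag}(1,\lambda)-(d_1\,|\,d_2)$, where

$$d_1=\int_0^\infty e^{-\lambda a}\mathcal F(a)h_*[a]\,da,$$

$$d_2=f'(S_*)e_2+b_*\int_0^\infty\mathcal F(a)\dot h[a]\,da+b_*\int_0^\infty\!\!\int_0^ae^{-\lambda(a-s)}\mathcal F(a)Q(a,s)\,ds\,da .$$

By definition, $d_1=\hat k_1$. The substitution $x=\xi(s)$ turns $n_*\,dx$ into $b_*\mathcal F(s)\,ds$, so the first two terms of $d_2$ sum to $c$.

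At $x=\xi(s)$ we have $\dot g\,\partial_xX_\tau=K(s+\tau,s)$. So the same substitution and (5) give

$$k_2(t)=b_*\int_0^\infty\mathcal F(s+t)\,Q(s+t,s)\,ds .$$

Setting $a=s+t$ shows that the last term of $d_2$ is $\hat k_2$; the double integral converges absolutely by (6). The matrix of [1] is therefore $M$, and both assertions of [1, Theorem 5.5] follow from our theorem.

**What is gained.** The restriction $\mu_0<\hat\mu/3$ was never used. Under the other hypotheses of [1], the principle thus holds for every weight $0\le\kappa<\hat\mu/g_\infty$, whereas [1] covers $2\hat\mu/(3g_\infty)<\kappa<\hat\mu/g_\infty$. For $\kappa\ge\hat\mu/g_\infty$, a nonzero $n_*$ has infinite norm. Our theorem also does not require $g$ to be eventually constant: in unweighted $L^1$, (H) and $\inf\mu>0$ suffice.
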